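\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Finite vs infinite dimensions for synchronous correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The set of finite-dimensional synchronous quantum correlations with two outputs is known to be closed for three inputs and not closed for five. We settle the remaining case of four inputs: the set is closed, and it coincides with its commuting operator counterpart. Equivalently, the second moments $\tau(p_ip_j)$ of any four projections in a tracial $C^*$-algebra can be reproduced in finite dimensions, even though no bound on the dimension is possible.

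We also show that the synchronous set with three inputs and four outputs is not closed. This decides closedness for all numbers of inputs and outputs, except for three of each. As an application, we show that a graph with five disjoint automorphisms has a nonlocal symmetry with no finite-dimensional model, and that four disjoint automorphisms are not enough for this.
\end{abstract}

\section{Introduction}

A Bell experiment reveals only a finite table of probabilities, and very different operator models can produce the same table. A basic question is when a table can be produced in finite dimensions. Slofstra~\cite{slofstra} showed that the set of finite-dimensional quantum correlations is not always closed. Dykema, Paulsen and Prakash~\cite{DPP} then found an example with only five inputs and two outputs. Their example is \emph{synchronous}, meaning that equal inputs always receive equal outputs. Synchronous correlations with $n$ inputs and two outputs correspond to the matrices $(\tau(p_ip_j))$ formed from $n$ projections and a tracial state. Musat and R{\o}rdam~\cite{MR} reproved the result in this language and used it to construct channels that require an infinite-dimensional ancilla. In the other direction, Russell~\cite{russell1,russell2} proved that for three inputs the set is closed, is realized in bounded dimension, and agrees with the commuting operator set. To the best of our knowledge the case of four inputs has remained open. Neither of the known arguments extends to it. The example with five inputs comes from five projections whose sum is an irrational scalar, which is impossible for four projections~\cite{KRS}. On the other hand, four inputs already force unbounded dimensions~\cite{MPS}.

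Our main result resembles a theorem of Roberson and Schmidt~\cite{RS}: the second moments of an algebra can be much simpler than the algebra itself. They proved that the second moments of a $4\times4$ quantum permutation matrix always have a commutative model, although its entries need not commute. They did so by testing the moments against linear inequalities, using identities that exist because a pair of indices in $\{1,2,3,4\}$ determines a complementary pair. We prove a similar statement for four projections, with ``finite-dimensional'' in place of ``commutative''. Their identities are not available to us, since our four projections satisfy no relations, and we obtain relations from optimality instead. Complementary pairs then supply a central element. The remaining step, which has no counterpart in~\cite{RS}, is to show that this element makes the joint eigenspaces of any two of the projections at most one-dimensional in an irreducible optimal model.

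In Section~\ref{sec:four} we carry this out and prove that every synchronous commuting operator correlation with four inputs and two outputs has a finite-dimensional model (Theorem~\ref{thm:main}). We also restrict the form of the extreme points and bound the loss incurred by limiting the dimension. In Section~\ref{sec:ternary} we see that the theorem fails as soon as one input is given a third output. In Section~\ref{sec:honey} we use honeycombs to prove non-closure for three inputs having three, three and four outputs. Together these results decide closedness for $n$ inputs and $k$ outputs whenever $(n,k)\ne(3,3)$ (Corollary~\ref{cor:class}). Section~\ref{sec:graphs} returns to the setting of~\cite{RS}, where three disjoint automorphisms of a graph were shown to give a non-classical correlation. With the same construction we show that five give a correlation with no finite-dimensional model, while four need not. We close with some open questions.

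\section{Background}\label{sec:background}

We write $[n]=\{1,\dots,n\}$, $[x,y]=xy-yx$ and $\{x,y\}=xy+yx$. The unnormalized trace on $M_d(\C)$ is denoted by $\Tr$. All $C^*$-algebras are unital. A \emph{measurement} is a finite family of projections summing to the identity, and a \emph{reflection} is a self-adjoint unitary.

\subsection{Traces and synchronous correlations}

It is convenient to let the number of outputs depend on the input.

\begin{definition}
Let $\kk=(k_1,\dots,k_n)$. A \emph{model} of type $\kk$ consists of a $C^*$-algebra $\mathcal A$, a tracial state $\tau$ on $\mathcal A$, and a measurement $(e_{ia})_{0\le a<k_i}$ in $\mathcal A$ for each $i\in[n]$. Its \emph{correlation} is
\[p(a,b|i,j)=\tau(e_{ia}e_{jb}).\]
We denote the set of all such correlations by $C^s_{qc}[\kk]$, and the set of those having a model with $\mathcal A$ finite-dimensional by $C^s_q[\kk]$. If $k_i=k$ for all $i$, we write $C^s_{qc}(n,k)$ and $C^s_q(n,k)$.
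\end{definition}

By~\cite{PSSTW}, these are exactly the synchronous correlations of commuting operator strategies and of finite-dimensional strategies respectively. Both sets are convex, as one sees by taking direct sums. The set $C^s_{qc}[\kk]$ is compact, being a continuous image of the tracial state space of the universal $C^*$-algebra generated by the measurements. The trace in a model can always be taken to be faithful, by passing to the quotient by the ideal $\{x:\tau(x^*x)=0\}$.

\begin{lemma}\label{lem:mono}
Let $\kk'$ be obtained from $\kk$ by increasing some entries and appending new ones. If $C^s_q[\kk']$ is closed, then so is $C^s_q[\kk]$.
\end{lemma}
\begin{proof}
Extend a model of type $\kk$ by assigning the zero projection to every new output of an old input, and the measurement $(1,0,\dots,0)$ to every new input. This induces an affine map $\iota:C^s_{qc}[\kk]\to C^s_{qc}[\kk']$. In a model of $\iota(p)$ with faithful trace, the projections of the new outputs of old inputs have trace zero and so vanish. Such a model therefore restricts to a model of $p$. Hence $C^s_q[\kk]=\iota^{-1}(C^s_q[\kk'])$.
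\end{proof}

We will use the following standard facts about von Neumann algebras (see~\cite{blackadar}).
\begin{itemize}
\item[(F1)] The GNS representation of an extreme tracial state generates a factor $M$, on which the state extends to a faithful normal tracial state $\tau$.
\item[(F2)] For projections $P,P'\in M$ we have $\tau(P\wedge P')\ge\tau(P)+\tau(P')-1$.
\item[(F3)] If $P\in M$ is a nonzero projection, then $PMP$ is a factor. If moreover $PMP=\C P$, then $M\cong M_d(\C)$ for some $d$, and $\tau(P)=1/d$.
\end{itemize}

\subsection{Quantum permutations and the automorphism game}

A \emph{quantum permutation matrix} is a square matrix $U=(u_{vw})$ over a $C^*$-algebra in which every row and every column is a measurement. Let $G$ be a finite simple graph with adjacency matrix $A_G$. The winning quantum correlations of the $G$-automorphism game are the functions
\[q(w,w'|v,v')=\tau(u_{vw}u_{v'w'}),\]
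where $\tau$ is a tracial state and $U$ is a quantum permutation matrix commuting with $A_G$ (see~\cite[Section~2.2]{RS}). Following~\cite{RS}, we denote the set of these by $Q(G)$, and we call an element with no commutative model a \emph{nonlocal symmetry}. The set $Q(G)$ is compact. We write $Q_\fin(G)$ for the subset obtained from finite-dimensional algebras. These notions are needed only from Section~\ref{sec:graphs} on.

\section{Correlations with four inputs}

In this section we prove that $C^s_q(4,2)=C^s_{qc}(4,2)$, whereas $C^s_q[2,2,2,3]$ is not closed. For the first statement we maximize a generic linear functional over $C^s_{qc}(4,2)$. We show that the maximum is attained either by a model whose outputs are unbiased, or by a model in some $M_d(\C)$ whose bias is of order $1/d$ (Proposition~\ref{prop:dichotomy}). Unbiased correlations always have small models. So if the dimensions of a sequence of such optimal models tend to infinity, then every limit of their correlations has a small model again.

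\subsection{Four binary measurements have a finite-dimensional model}\label{sec:four}

A model with four inputs and two outputs is determined by the reflections $X_i=e_{i0}-e_{i1}$. Put $t_i=\tau(X_i)$ and $c_{ij}=\tau(X_iX_j)$. These numbers are real, $c_{ij}=c_{ji}$, $c_{ii}=1$, and
\[p(a,b|i,j)=\tfrac14\left(1+(-1)^at_i+(-1)^bt_j+(-1)^{a+b}c_{ij}\right).\]
We may thus identify $p$ with the point $(t,c)\in\R^4\times\R^6$. Let $D$ and $D_\fin$ be the subsets of $\R^{10}$ corresponding to $C^s_{qc}(4,2)$ and $C^s_q(4,2)$.

\begin{definition}
For $d\ge1$, let $E_d\subseteq D_\fin$ be the set of points $(t,c)$ obtained from the normalized trace and reflections $X_1,\dots,X_4\in M_d(\C)$ that satisfy
\begin{equation}\label{eq:balanced}
|\Tr X_i|+|\Tr X_j|\le2\quad\text{for all }i\ne j.
\end{equation}
Let $E=\bigcup_{d\ge1}E_d$.
\end{definition}

Our goal is to show that $D=\conv E$. The first claim of the next lemma is Tsirelson's construction~\cite{tsirelson}.

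\begin{lemma}\label{lem:compact}
If $(t,c)\in D$, then $(0,c)\in E_4$. Moreover, the set $E$ is compact.
\end{lemma}
\begin{proof}
The matrix $(c_{ij})$ is real and positive semidefinite with unit diagonal, so it is the Gram matrix of unit vectors $g_1,\dots,g_4\in\R^4$. Choose pairwise anticommuting reflections $\gamma_1,\dots,\gamma_4\in M_4(\C)$, and note that they have trace zero. The matrices $X_i'=\sum_m(g_i)_m\gamma_m$ are self-adjoint, have trace zero, and satisfy $\{X_i',X_j'\}=2c_{ij}$. They are therefore reflections with moments $(0,c)$.

Each $E_d$ is a continuous image of a compact set. Since $E\subseteq D$, it remains to show that $E$ is closed. Suppose that points of $E_{d_1},E_{d_2},\dots$ converge to $(t,c)\in D$. If some value $d$ occurs infinitely often among the $d_m$, then $(t,c)\in E_d$. Otherwise $d_m\to\infty$. As $|t_i|\le2/d$ on $E_d$, we then have $t=0$, and so $(t,c)\in E_4$.
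\end{proof}

By a system of \emph{weights} we mean six nonzero real numbers $w_{ij}=w_{ji}$, indexed by the pairs of distinct elements of $[4]$. We call them \emph{generic} if they are algebraically independent over $\mathbb Q$. We write $\widehat w_{ij}$ for the weight of the complementary pair, that is, $\widehat w_{ij}=w_{kl}$ where $i,j,k,l$ are distinct. Given weights and a vector $h\in\R^4$, consider the functional
\begin{equation}\label{eq:phi}
\varphi(t,c)=\sum_ih_it_i+\sum_{i<j}w_{ij}c_{ij}.
\end{equation}
The following optimality condition is well known; see~\cite{delta,values}.

\begin{lemma}\label{lem:optimal}
The maximum of $\varphi$ on $D$ is attained by reflections $X_1,\dots,X_4$ that generate a factor $M$ with faithful normal tracial state $\tau$, and satisfy
\begin{equation}\label{eq:critical}
[X_i,Y_i]=0\ \text{ for all }i\in[4],\quad\text{where }Y_i=\sum_{j\ne i}w_{ij}X_j.
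\end{equation}
\end{lemma}
\begin{proof}
We can view $\varphi$ as a continuous affine function on the tracial states of the universal $C^*$-algebra generated by four reflections. It attains its maximum at an extreme point, and (F1) gives $M$ and $\tau$. Fix $i$ and a skew-adjoint $H\in M$. Replacing $X_i$ by $e^{sH}X_ie^{-sH}$ for $s\in\R$ gives a curve in $D$, along which $\varphi$ is maximal at $s=0$. Differentiating, we obtain
\[0=\tau([H,X_i]Y_i)=\tau(H[X_i,Y_i]).\]
We may take $H=[X_i,Y_i]^*$, and then~\eqref{eq:critical} follows since $\tau$ is faithful.
\end{proof}

The next lemma is where complementary pairs enter.

\begin{lemma}\label{lem:central}
If reflections $X_1,\dots,X_4$ satisfy~\eqref{eq:critical}, then each of them commutes with
\[\Omega=\sum_{i<j}\frac{\{X_i,X_j\}}{\widehat w_{ij}}.\]
\end{lemma}
\begin{proof}
By symmetry it is enough to consider $X_1$. Since $X_1^2=1$, it commutes with $\{X_1,X_j\}$ for every $j$. The other three terms of $\Omega$ add up to
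\[\frac{\{X_2,X_3\}}{w_{14}}+\frac{\{X_2,X_4\}}{w_{13}}+\frac{\{X_3,X_4\}}{w_{12}}=\frac{Y_1^2-w_{12}^2-w_{13}^2-w_{14}^2}{w_{12}w_{13}w_{14}},\]
which commutes with $X_1$ by~\eqref{eq:critical}.
\end{proof}

In the factor $M$ of Lemma~\ref{lem:optimal}, the quadratic expressions $X_i^2$, $[X_i,Y_i]$ and $\Omega$ are therefore all scalars. We want to use this to shorten words in the $X_i$. The values of the scalars play no role here, so we can work with homogeneous relations.

Let $F=\bigoplus_nF_n$ be the free algebra $\C\langle x_1,\dots,x_4\rangle$, graded by degree. Let $I(w)=\bigoplus_nI_n(w)$ be the two-sided ideal generated by the nine elements
\begin{equation}\label{eq:relations}
x_i^2,\qquad\Big[x_i,\sum_{j\ne i}w_{ij}x_j\Big]\qquad(i\in[4]),\qquad\omega=\sum_{i<j}\frac{\{x_i,x_j\}}{\widehat w_{ij}}.
\end{equation}
For $i\ne j$ and $n\ge2$, we are interested in the equality
\begin{equation}\label{eq:span}
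F_n=I_n(w)+x_iF_{n-1}+x_jF_{n-1}+F_{n-1}x_i+F_{n-1}x_j.
\end{equation}
We first verify it for one convenient choice of weights. The computation is a homogeneous version of the familiar fact that a sum of two reflections anticommutes with their difference.

\begin{lemma}\label{lem:special}
Let $w_{12}=w_{34}=5/4$ and let the other four weights be $1$. Then~\eqref{eq:span} holds for $(i,j)=(1,3)$ and all $n\ge2$.
\end{lemma}
\begin{proof}
We compute in the graded algebra $\Pi=F/I(w)$. Put
\[A=x_1+x_2,\qquad B=x_3+x_4,\qquad z=x_1-x_2,\qquad z'=x_3-x_4.\]
The commutator relations in~\eqref{eq:relations} say that $\frac54A+B$ commutes with $x_1$ and $x_2$, and that $A+\frac54B$ commutes with $x_3$ and $x_4$. In particular $AB=BA$. The relations $x_i^2=0$ give
\[zA=-Az,\qquad z'B=-Bz',\qquad\{x_1,x_2\}=A^2,\qquad\{x_3,x_4\}=B^2.\]
Define the commuting elements
\[u=2A+B=\left(\tfrac54A+B\right)+\tfrac34A,\qquad v=\tfrac12A+B=\left(\tfrac54A+B\right)-\tfrac34A.\]
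Then $zu=vz$ and $zv=uz$. The last relation in~\eqref{eq:relations} becomes
\[0=\omega=\tfrac45(A^2+B^2)+2AB=\tfrac45uv.\]
Exchanging $(x_1,x_2)$ with $(x_3,x_4)$ preserves the weights. It replaces $z,u,v$ by $z'$, $u'=2v$ and $v'=u/2$. Thus $z'u'=v'z'$ and $z'v'=u'z'$.

Let $L=\Pi/(\Pi x_1+\Pi x_3)$, a graded left $\Pi$-module, and let $\xi\in L$ be the class of $1$. We must show that $L_n=x_1L_{n-1}+x_3L_{n-1}$ for $n\ge2$. Since $2x_1=A+z$ and $2x_3=B+z'$, we have $z\xi=-A\xi$ and $z'\xi=-B\xi$. By the commutation rules above, the subspace $\C[u,v]\xi$ is invariant under $A$, $B$, $z$ and $z'$, and so it equals $L$. As $uv=0$, the space $L_n$ is spanned by $u^n\xi$ and $v^n\xi$.

Now let $n\ge2$. Using $A=\frac23(u-v)$ and $uv=0$, we get
\[x_1u^{n-1}\xi=\tfrac12(A+z)u^{n-1}\xi=\tfrac12A(u^{n-1}-v^{n-1})\xi=\tfrac13(u^n+v^n)\xi.\]
In the same way,
\[x_3(u')^{n-1}\xi=\tfrac13\left((u')^n+(v')^n\right)\xi=\tfrac13(2^{-n}u^n+2^nv^n)\xi.\]
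Since $2^n\ne2^{-n}$, these two vectors span $L_n$.
\end{proof}

\begin{lemma}\label{lem:generic}
If the weights are generic, then~\eqref{eq:span} holds for all $i\ne j$ and all $n\ge2$.
\end{lemma}
\begin{proof}
Fix $i,j$ and $n$. The right side of~\eqref{eq:span} is spanned by the words of length $n$ that begin or end with $x_i$ or $x_j$, together with the products $f\rho f'$, where $\rho$ is one of the elements~\eqref{eq:relations} and $f,f'$ are words of total length $n-2$. The coordinates of these vectors in the basis of words form a matrix whose entries are Laurent polynomials in the weights with integer coefficients. By Lemma~\ref{lem:special}, after relabelling the indices, this matrix has rank $4^n$ for some choice of weights. Hence one of its minors of order $4^n$ is a nonzero Laurent polynomial with integer coefficients. Such a polynomial does not vanish at generic weights.
\end{proof}

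\begin{prop}\label{prop:dichotomy}
If the weights are generic, then the maximum of $\varphi$ on $D$ is attained at a point of $E$.
\end{prop}
\begin{proof}
Take $X_1,\dots,X_4$, $M$ and $\tau$ as in Lemma~\ref{lem:optimal}, and let $(t,c)$ be their moments. For $f\in F$, let $f(X)\in M$ be the result of substituting $X_i$ for $x_i$. By~\eqref{eq:critical} and Lemma~\ref{lem:central}, $\rho(X)$ is a scalar for each element $\rho$ in~\eqref{eq:relations}.

Choose signs $\varepsilon_i=\pm1$ with $\varepsilon_it_i=|t_i|$, and let $P_i=(1+\varepsilon_iX_i)/2$. Fix $i\ne j$, let $k,l$ be the other two indices, and put $P=P_i\wedge P_j$. By (F2),
\begin{equation}\label{eq:meet}
\tau(P)\ge\tfrac12\left(|t_i|+|t_j|\right).
\end{equation}
We claim that for all $n$ and all $f\in F_n$,
\[Pf(X)P\in S:=\operatorname{span}\{P,\ PX_kP,\ PX_lP\}.\]
We have $PX_i=X_iP=\varepsilon_iP$ and $PX_j=X_jP=\varepsilon_jP$, which proves the claim for $n\le1$. For $n\ge2$, Lemma~\ref{lem:generic} reduces us to two cases. If $f$ is a word that begins or ends with $x_i$ or $x_j$, then deleting this letter changes $Pf(X)P$ only by a sign. If $f=f_1\rho f_2$ with $\rho$ in~\eqref{eq:relations}, then $f(X)$ is a scalar multiple of $(f_1f_2)(X)$. In both cases the degree drops, and the claim follows by induction.

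The elements $f(X)$ with $f\in F$ are weakly dense in $M$, and the finite-dimensional space $S$ is weakly closed. Therefore $\dim PMP\le3$. If $P\ne0$, then $PMP$ is a factor by (F3). The dimension of a finite-dimensional factor is a square, so $PMP=\C P$. By (F3) again, $M\cong M_d(\C)$ for some $d$, and $\tau(P)=1/d$.

If $t=0$, then $(t,c)\in E_4$ by Lemma~\ref{lem:compact}. If $t\ne0$, then~\eqref{eq:meet} shows that $P\ne0$ for some pair, and so $M\cong M_d(\C)$. For every pair we then have $\tau(P)\in\{0,1/d\}$, and~\eqref{eq:meet} gives~\eqref{eq:balanced}. Thus $(t,c)\in E_d$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
We have $D=D_\fin=\conv E$. In particular $C^s_q(4,2)=C^s_{qc}(4,2)$, and this set is closed.
\end{theorem}
\begin{proof}
By convexity, $\conv E\subseteq D_\fin\subseteq D$. The convex hull of a compact subset of $\R^{10}$ is compact, so $\conv E$ is compact by Lemma~\ref{lem:compact}. Suppose that $y\in D\setminus\conv E$. Then some linear functional $\varphi$ satisfies $\varphi(y)>\max_E\varphi$. Since $E$ is bounded, this inequality survives small perturbations of $\varphi$. We may therefore assume that $\varphi$ has the form~\eqref{eq:phi} with generic weights. This contradicts Proposition~\ref{prop:dichotomy}.
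\end{proof}

\begin{cor}\label{cor:extreme}
\begin{enumerate}
\item Every extreme point of $D$ has a model in some $M_d(\C)$ with the following property. If $d$ is odd, then $\Tr X_i=\pm1$ for all $i$. If $d$ is even, then at most one $\Tr X_i$ is nonzero, and in that case it equals $\pm2$.
\item Let $\varphi$ be as in~\eqref{eq:phi}, with arbitrary real coefficients, and let $m\ge4$. Then some model in $M_d(\C)$ with $d\le m$ comes within $\frac4m\max_i|h_i|$ of the maximum of $\varphi$ on $D$.
\end{enumerate}
\end{cor}
\begin{proof}
Every extreme point of $\conv E$ lies in $E$, so (1) follows from~\eqref{eq:balanced} and the congruence $\Tr X_i\equiv d\pmod2$. For (2), let the maximum be attained at $(t,c)\in E_d$. If $d>m$, then $\sum_i|t_i|\le4/d<4/m$, and we use the point $(0,c)\in E_4$ instead.
\end{proof}

\subsection{One ternary measurement destroys closedness}\label{sec:ternary}

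We now show that Theorem~\ref{thm:main} cannot be extended to more outputs. Non-closure with four ternary measurements per party was proved by Beigi~\cite{beigi}. The version we need is a small variation on the sums of five projections used in~\cite{KRS,DPP}, and we include the short proof.

\begin{lemma}\label{lem:two}
Let $A$ be a Hermitian matrix whose eigenvalues lie in $[0,2]$ and, counted with multiplicity, are symmetric about $1$. Then $A$ is a sum of two projections.
\end{lemma}
\begin{proof}
Up to unitary equivalence, $A$ is a direct sum of copies of the $1\times1$ matrix $1=1+0$ and of matrices $\operatorname{diag}(1+s,1-s)$ with $0<s\le1$. The sum of the projections onto two unit vectors of $\C^2$ with inner product $s$ has eigenvalues $1\pm s$.
\end{proof}

\begin{prop}\label{prop:2223}
The set $C^s_q[2,2,2,3]$ is not closed.
\end{prop}
\begin{proof}
For a model of this type and $\theta\in\R$, put
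\[Z_\theta=e_{11}+e_{21}+e_{31}+e_{41}+2e_{42}-(2+\theta).\]
Note that $\tau(Z_\theta^2)$ is a polynomial in $\theta$ and the entries of the correlation.

Let $\theta=r/m$ with integers $0<r<m$. We construct a model in $M_m(\C)$ with $Z_\theta=0$. Let $\Delta$ be the diagonal matrix with entries $(2j-1)/m$ for $j\in[m]$. By Lemma~\ref{lem:two} we can write $\Delta=e_{11}+e_{21}$ for two projections. Split $\Delta=\Delta_1\oplus\Delta_2$ after the first $r$ entries. The eigenvalues of $\Delta_1$ lie in $(0,2\theta)$ and are symmetric about $\theta$. Those of $\Delta_2$ lie in $(2\theta,2)$ and are symmetric about $1+\theta$. So Lemma~\ref{lem:two} gives projections with
\[(1+\theta)-\Delta_1=R_1+S_1,\qquad(2+\theta)-\Delta_2=R_2+S_2.\]
Let $e_{31}=R_1\oplus R_2$, and let $e_{4a}$ be the spectral projection of $(1+S_1)\oplus S_2$ for the value $a\in\{0,1,2\}$. Then $e_{31}+e_{41}+2e_{42}=(2+\theta)-\Delta$, and so $Z_\theta=0$.

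Now fix an irrational $\theta\in(0,1)$ and approximate it by rationals. A subsequence of the resulting correlations converges to some $p$, and every model of $p$ has $\tau(Z_\theta^2)=0$. If $p$ had a finite-dimensional model, then $Z_\theta=0$ would hold in some $M_d(\C)$. Taking traces would give $(2+\theta)d\in\Z$, a contradiction.
\end{proof}

\begin{remark}
The matrix $\Delta$ also explains the known fact~\cite{KRS,MPS} that the dimension in Theorem~\ref{thm:main} cannot be bounded. The eigenvalues of $(2-1/m)-\Delta$ are $0$ and a set symmetric about $1$. Hence there are four projections with sum $2-1/m$. This identity is detected by their second moments, and it can hold in $M_d(\C)$ only if $m$ divides $d$.
\end{remark}

\section{Constructing infinite-dimensional correlations}

This section contains two constructions. The first shows that three inputs suffice for non-closure, provided that there are enough outputs. The second carries non-closure over to automorphism games.

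\subsection{Spiral honeycombs}\label{sec:honey}

With three inputs we need Hermitian matrices $A_1+A_2+A_3=0$ with few distinct eigenvalues. We obtain them from the theorem of Knutson and Tao. In the plane $\{y\in\R^3:y_1+y_2+y_3=0\}$, consider the vectors
\[v_1=(0,1,-1),\qquad v_2=(-1,0,1),\qquad v_3=(1,-1,0).\]
They sum to zero, and the coordinate $y_j$ is constant on any line parallel to $v_j$.

\begin{definition}
A \emph{honeycomb} is a finite multiset of segments and rays in this plane with the following properties. Each segment is parallel to some $v_j$, and each ray points in the direction of some $v_j$. At every point of the plane, the directions $\pm v_j$ that lead from it into the pieces ending there sum to zero. Pieces are allowed to cross and to overlap.
\end{definition}

\begin{theorem}[{\cite[Theorem~1]{KT}}]\label{thm:KT}
Suppose that a honeycomb has $d$ rays in each of the three directions. Then there are Hermitian $A_1,A_2,A_3\in M_d(\C)$ with $A_1+A_2+A_3=0$ such that the eigenvalues of $A_j$, with multiplicity, are the values of $y_j$ on the rays in direction $v_j$.
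\end{theorem}

The usual honeycomb for $3\times3$ matrices is built around a hexagon. We replace the hexagon by a spiral whose successive radii follow a rotation of the circle.

\begin{lemma}\label{lem:spiral}
Let $\theta=s/m$ with integers $0<s<m$. There are Hermitian $A_1,A_2,A_3\in M_{3m}(\C)$ with sum zero such that $A_1$ and $A_2$ have their eigenvalues in $\{-1,0,1\}$, while $A_3$ has $2m$ eigenvalues in $\{-1,1\}$ and $m$ eigenvalues in $\{-\theta,1-\theta\}$.
\end{lemma}
\begin{proof}
For $\ell\in\Z_m$, let $r_\ell\in(0,1)$ be the fractional part of $\ell\theta+\frac1{2m}$. Then $r_\ell-r_{\ell+1}\in\{-\theta,1-\theta\}$. Writing $r=r_\ell$ and $r'=r_{\ell+1}$, we define the $\ell$th \emph{turn} to be the polygonal path
\[-rv_2\ \to\ rv_1\ \to\ -rv_3\ \to\ rv_2\ \to\ -rv_1\ \to\ -rv_1-r'v_2\ \to\ -r'v_2.\]
Its six steps are $-rv_3$, $rv_2$, $-rv_1$, $rv_3$, $-r'v_2$ and $rv_1$. The $m$ turns join up to a closed path. For each turn we add the following pieces:
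\begin{enumerate}
\item rays in the directions $v_1$, $v_2$ and $v_3$, starting at $rv_1$, $rv_2$ and $-rv_1-r'v_2$ respectively;
\item for each $j\in[3]$, the segment from $-rv_j$ to $-v_j$, and two rays starting at $-v_j$ in the directions $v_i$ with $i\ne j$.
\end{enumerate}
The endpoints of the pieces fall into triples. At each of the three points in (1), and at each $-v_j$, the three directions are $v_1,v_2,v_3$. At each $-rv_j$ they are $-v_1,-v_2,-v_3$, where for $j=2$ one of them comes from the last step of the previous turn. So we have a honeycomb.

Each turn contributes three rays in each direction. On the rays in (1), the constant coordinates are $y_1=0$, $y_2=0$ and $y_3=r-r'$. On the two rays in (2) with direction $v_j$, the coordinate $y_j$ takes the values $1$ and $-1$. The lemma now follows from Theorem~\ref{thm:KT}.
\end{proof}

\begin{theorem}\label{thm:334}
The set $C^s_q[3,3,4]$ is not closed.
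\end{theorem}
\begin{proof}
For a model of this type, put
\[Z_\theta=(e_{10}-e_{11})+(e_{20}-e_{21})+(e_{30}-e_{31})-\theta e_{32}+(1-\theta)e_{33}.\]
For rational $\theta\in(0,1)$, the spectral projections of the matrices in Lemma~\ref{lem:spiral} give a finite-dimensional model with
\begin{equation}\label{eq:334}
\tau(Z_\theta^2)=0,\qquad\tau(e_{32}+e_{33})=\tfrac13.
\end{equation}
These are polynomial conditions on $\theta$ and the correlation. By compactness, for irrational $\theta\in(0,1)$ they are satisfied by some $p$ in the closure of $C^s_q[3,3,4]$.

Suppose that $p$ has a finite-dimensional model, which we take to have a faithful trace. By~\eqref{eq:334} we have $Z_\theta=0$, and $e_{32}+e_{33}$ is nonzero in some simple summand $M_d(\C)$. Taking the trace of $Z_\theta$ in this summand gives $\theta\Tr(e_{32}+e_{33})\in\Z$. This is impossible since $\theta$ is irrational.
\end{proof}

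\begin{cor}\label{cor:class}
Let $n,k\ge2$ and $(n,k)\ne(3,3)$. Then $C^s_q(n,k)$ is closed if and only if $n=2$, or $k=2$ and $n\le4$.
\end{cor}
\begin{proof}
For $n=2$, the numbers $\tau(e_{1a}e_{2b})$ form a probability distribution on pairs of outputs, and this distribution is a commutative model with the same correlation. So $C^s_q(2,k)=C^s_{qc}(2,k)$. The cases $(3,2)$ and $(4,2)$ follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:mono}. In every other case we have $n\ge5$, or $n=4$ and $k\ge3$, or $n=3$ and $k\ge4$. Here Lemma~\ref{lem:mono} applies, since $C^s_q(5,2)$ is not closed by~\cite{DPP}, and neither are the sets in Proposition~\ref{prop:2223} and Theorem~\ref{thm:334}.
\end{proof}

\subsection{Five disjoint automorphisms criterion}\label{sec:graphs}

Automorphisms of a graph are \emph{disjoint} if no vertex is moved by more than one of them. Two non-trivial disjoint automorphisms give a quantum permutation matrix with non-commuting entries~\cite{schmidt}, and three give a nonlocal symmetry~\cite[Section~4.2]{RS}. The construction of these papers also identifies the number needed to rule out finite-dimensional models.

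\begin{lemma}\label{lem:transfer}
Let $\sigma_1,\dots,\sigma_n$ be disjoint automorphisms of $G$, and suppose that $\sigma_i$ has a cycle of length at least $k_i\ge2$. If $C^s_q[\kk]$ is not closed, then neither is $Q_\fin(G)$.
\end{lemma}
\begin{proof}
Let $T_i$ be the permutation matrix with $(T_i)_{vw}=1$ when $w=\sigma_i(v)$. Given a model of type $\kk$, define
\[U=I\otimes1+\sum_{i=1}^n\sum_{a=0}^{k_i-1}(T_i^a-I)\otimes e_{ia}.\]
This matrix commutes with $A_G$, because each $T_i$ does. By disjointness it is block diagonal. It agrees with $\sum_aT_i^a\otimes e_{ia}$ on the vertices moved by $\sigma_i$, and with the identity on the vertices moved by no $\sigma_i$. So $U$ is a quantum permutation matrix. Choose a vertex $g_i$ on a cycle of $\sigma_i$ of length at least $k_i$. Then $u_{g_i,\sigma_i^a(g_i)}=e_{ia}$ for $0\le a<k_i$.

Now take a sequence in $C^s_q[\kk]$ that converges to some $p\notin C^s_q[\kk]$. The construction above gives a sequence in $Q_\fin(G)$, and we let $q$ be a limit point of it. Suppose that $q$ comes from a quantum permutation matrix $U'$ over a finite-dimensional algebra with faithful trace. For each $i$, the projections $u'_{g_i,\sigma_i^a(g_i)}$ with $0\le a<k_i$ are pairwise orthogonal and their traces sum to $1$. They therefore form a measurement. These measurements are a finite-dimensional model of $p$, a contradiction.
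\end{proof}

\begin{theorem}\label{thm:five}
Suppose that $G$ has five non-trivial disjoint automorphisms, or four of which one has order at least three. Then $Q_\fin(G)$ is not closed, and so $G$ has a nonlocal symmetry with no finite-dimensional model. In particular this holds for the complete graph $K_n$ when $n\ge9$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:transfer}, together with~\cite{DPP} in the first case and Proposition~\ref{prop:2223} in the second. For $K_n$, use three transpositions and a $3$-cycle.
\end{proof}

Our main theorem shows that the number five cannot be lowered.

\begin{prop}
There is a connected graph $G$ on eight vertices with four non-trivial disjoint automorphisms such that $Q_\fin(G)=Q(G)$.
\end{prop}
\begin{proof}
Let $V(G)=[4]\times\{0,1\}$, and let distinct vertices $(i,a)$ and $(j,b)$ be adjacent when $i+j\ge5$. The four transpositions exchanging $(i,0)$ and $(i,1)$ are disjoint automorphisms. The degree of $(i,a)$ is $2,4,5,7$ for $i=1,2,3,4$ respectively.

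Let $U$ be a quantum permutation matrix commuting with $A_G$. Applying $UA_G=A_GU$ to the all-ones vector gives $\sum_w\deg(w)u_{vw}=\deg(v)$. Multiplying by $u_{vw}$, we see that $u_{vw}=0$ unless $v$ and $w$ have the same degree. Thus $U$ is a direct sum of four blocks
\[\begin{pmatrix}e_{i0}&e_{i1}\\e_{i1}&e_{i0}\end{pmatrix},\]
where each $(e_{i0},e_{i1})$ is a measurement. Conversely, every such direct sum commutes with $A_G$, as in the proof of Lemma~\ref{lem:transfer}. By Theorem~\ref{thm:main}, the four measurements can be replaced by finite-dimensional ones without changing the correlation.
\end{proof}

\section{Discussion}

For two outputs the picture is now complete, and each of the first few inputs changes it. With two inputs every synchronous correlation is classical. With three there are non-classical correlations, but bounded dimension suffices. With four the dimension is finite but unbounded, and with five it can be infinite. Like the theorem of Roberson and Schmidt on $K_4$, our result for four inputs is a statement about observations only. Four projections can generate a II$_1$ factor, but their second moments never certify this.

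We have not been able to decide whether $C^s_q(3,3)$ is closed. The argument of Section~\ref{sec:four} would need analogues of both Lemma~\ref{lem:central} and Tsirelson's construction, and we know of neither. The spiral of Section~\ref{sec:honey} does not help either, since it needs a fourth eigenvalue in order to move both inwards and outwards.

There is a similar gap for complete graphs. The set $Q_\fin(K_n)$ is a polytope for $n\le4$ by~\cite{RS}, and it is not closed for $n\ge9$ by Theorem~\ref{thm:five}. We do not know what happens for $5\le n\le8$. Finally, Corollary~\ref{cor:extreme} restricts the marginals of the extreme points of $C^s_q(4,2)$, but does not list these points. It would be interesting to have an explicit parametrization of them in each dimension.

\end{document}
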